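\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Threshold and period of noise-induced oscillations in highly
connected neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stochastic cellular automata model of excitatory and
inhibitory neurons at large mean degree $c$, without a mean-field or
tree approximation. The network is a fixed random graph of $N$ neurons.
It may be sparse or dense and may have any fraction of reciprocal
links. For slow inhibition we prove that global oscillations emerge at
an explicit noise level. In the simplest balanced network with firing
threshold $\Omega$, this level is $\Omega^2/[c(1-c/N)\ln c]$. We find
the shape and period of the oscillations and prove that they persist
for a time exponential in $(N/c)\ln c$. In dense networks, successive
half-periods have independent Gaussian fluctuations, whose variance we
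calculate.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Rhythms are among the most visible forms of collective activity in the
brain, and they are produced by cells that are individually unreliable
\cite{Faisal08}. Noise need not be an obstacle to them. It can support
synchrony \cite{Ermentrout08}, and in all-to-all coupled systems it can
create periodic motion \cite{Scheutzow85}. Neural circuits, however,
are neither all-to-all nor tree-like. A neuron has many inputs, local
connection probabilities are appreciable, and reciprocal links are
common \cite{Song05}. One would like to know how much noise such a
circuit needs in order to oscillate, and how fast and how regularly it
then does so.

Goltsev, de Abreu, Dorogovtsev, and Mendes \cite{gadm10} introduced a
convenient model for these questions. They derived rate equations of
the Wilson-Cowan type \cite{wc72} and found numerically that
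oscillations appear above a critical level of noise. Later work on
variants of the model identified the bifurcations \cite{llmg14} and
compared network architectures \cite{hgm13,lg19}. Rate equations for
random networks rest on the local tree structure \cite{dgz87}, as do the
limit theorems \cite{lrw23} and cavity methods \cite{mp26} for sparse
networks. They therefore do not explain the oscillations seen in
Ref.~\cite{gadm10} in networks of 50 neurons, where 40\% of all possible
links were present. Finite-size fluctuations have been described by
adding white noise to the mean-field equations \cite{bh99,llmg14}. The
work closest to our regime is the mean-field theory of van Vreeswijk and
Sompolinsky \cite{vs98}. They found that slow inhibition can replace the
balanced state of a highly connected binary network by a limit cycle of
large amplitude (see also Ref.~\cite{bvt21} for spiking networks).

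In the present paper we obtain the oscillations of the model of
Ref.~\cite{gadm10} in closed form at large mean degree $c$. We work
directly with the stochastic dynamics of one fixed finite network. The
link probability $p=c/N$, which is also the clustering coefficient, may
be anything up to a constant below 1, and reciprocity is arbitrary. We
prove that the network alternates between a low and a high state, and
that it leaves a state when the mean input comes within $\sqrt{\ln c}$
standard deviations of the firing threshold. This gives the phase
diagram, Eq.~(\ref{window}), the critical noise, Eq.~(\ref{Fc}), and the
period, Eq.~(\ref{period}). For dense networks we also find the limit
law of the fluctuations of the period, Eq.~(\ref{jitter}). To our
knowledge these formulas are new even at the mean-field level. They are
asymptotic in $c$, and we prove them with error bounds.

\section{Model}
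\label{model}

There are $g_eN$ excitatory and $g_iN$ inhibitory neurons, $g_e+g_i=1$.
The efficacy $\sigma_n$ of neuron $n$ is $1$ if it is excitatory and
$-J<0$ if it is inhibitory. Reference \cite{gadm10} mainly treats $J=1$.
Each entry $a_{mn}$ of the adjacency matrix equals 1 with probability
$p=c/N$ and 0 otherwise. The pairs $(a_{mn},a_{nm})$, $m<n$, and the
diagonal entries are independent. The joint law within a pair is
arbitrary, so directed, undirected, and partly reciprocal networks are
all included. The network does not change in time.

Neuron $n$ has state $s_n\in\{0,1\}$ and input
$V_n=\sum_m a_{mn}\sigma_m s_m$. Let $\Theta_n=1$ if $V_n\ge\Omega$, and
$\Theta_n=0$ otherwise. A neuron of type $a=e,i$ is activated at rate
$f_a+\mu_{1a}\Theta_n$ and inactivated at rate
$\mu_{1a}(1-\Theta_n)+\mu_{2a}$. Put $\nu_a=f_a+\mu_{1a}+\mu_{2a}$. As in
the study of oscillations in Ref.~\cite{gadm10}, the noise level
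$F=f_a/(f_a+\mu_{1a})\in(0,1)$ and the parameter
$Q=\mu_{2a}/\nu_a\in[0,1)$ are the same for both populations. Inhibition
is slow: $\nu_e=1$ and $\nu_i=\alpha<1$. Define
\begin{equation}
u_0=F(1-Q),\qquad u_1=1-Q,\qquad \Delta u=u_1-u_0 .
\end{equation}
The dynamics can be realized as follows. Each neuron has an independent
Poisson clock of rate $\nu_a$. At each ring it draws a uniform number
$U\in(0,1)$ and takes the state 1 if $U\le u_{\Theta_n}$, and 0
otherwise. The fraction of active neurons of type $a$ is denoted by
$\rho_a$. We call $\rho_e=\rho_i=u_0$ the low state and
$\rho_e=\rho_i=u_1$ the high state. They carry the index $j=0,1$ and the
signs $\chi_0=1$, $\chi_1=-1$.

We measure inputs in units of $\Lambda$ and use a small parameter
$\lambda$,
\begin{equation}
L=\ln c,\qquad \Lambda=\sqrt{Jc(1-p)L},\qquad \lambda=L^{-2/3}.
\end{equation}
The following heuristic explains this unit. If a fraction $\psi$ of the
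neurons is on the wrong side of the threshold, it moves the mean input at
a speed of order $c\psi$. This competes with ordinary relaxation when
$\psi$ is roughly $c^{-1/2}$, which is the weight of a Gaussian tail
beyond $\sqrt L$ standard deviations. The control parameters are
\begin{equation}
\beta=\frac{(g_e-Jg_i)c}{\Lambda},\qquad w=\frac{\Omega}{\Lambda},\qquad
A_j=\sqrt{u_j}+\chi_j(\beta u_j-w).
\label{A}
\end{equation}
We fix $\alpha,F,Q,J$, a number $p_0<1$, and an arbitrarily large
$B\ge1$, and assume
\begin{equation}
c_0\le c\le p_0N,\qquad |\beta|,|w|\le B,\qquad |A_0|,|A_1|\ge 1/B .
\label{assume}
\end{equation}
Thus $g_e$ and $Jg_i$ both equal $g+O(\Lambda/c)$, where $g=J/(1+J)$.
This nearly balanced regime is the one of the example $c=1000$,
$\Omega=30$, $g_i=0.475$ in Ref.~\cite{gadm10}. We call an initial
configuration \emph{$j$-admissible} if
\begin{equation}
\chi_j(\rho_i-u_j)\ge1/B,\qquad \chi_j(\rho_i-\rho_e)\ge1/B .
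\label{adm}
\end{equation}
It is otherwise arbitrary and may depend on the network. For example, a
silent network in which a finite fraction of the excitatory neurons has
been switched on is 1-admissible for large $B$.

Below, $c_0$ and $K$ are large positive constants, and $\varepsilon_0$
and $\kappa$ are small ones. They depend only on the fixed parameters, as
do the constants in $O(\cdot)$. The values of $K$ and $\kappa$ may change
from line to line, and $o(1)$ refers to $c\to\infty$, uniformly in $N$.
The accuracy $\varepsilon$ is any number in $[\lambda,\varepsilon_0]$.

\section{Basic rate equations}
\label{basic}

Let us split the input into a common and an individual part,
$V_n-\Omega=H+\xi_n(s)$, where
\begin{equation}
H=c(g_e\rho_e-Jg_i\rho_i)-\Omega,\qquad
\xi_n(s)=\sum_m(a_{mn}-p)\sigma_ms_m .
\end{equation}
The following quantities are defined for each $j$, and we omit the index
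when possible. A neuron \emph{dissents} if $\Theta_n\ne j$, and $\psi_a$
is the fraction of dissenting neurons of type $a$. The \emph{margin} is
\begin{equation}
h=-\chi_jH/\Lambda-\sqrt{u_j}.
\label{margin}
\end{equation}
Neuron $n$ dissents if $\chi_j\xi_n>\Lambda(\sqrt{u_j}+h)$, and it does
not if the opposite strict inequality holds.

We compare $s(t)$ with a \emph{free process} $Y^j(t)$. It uses the same
clocks and numbers $U$, but at each ring $Y^j_n$ takes the state 1 if
$U\le u_j$, whatever the input. We start it from the law $\pi_j$ under
which the neurons are independently active with probability $u_j$. Then
$Y^j$ is stationary and independent of the network. Let $W_a$ be the
fraction of neurons of type $a$ with $s_n\neq Y^j_n$. A ring leaves such
a mismatch with probability $\Delta u$ if the neuron dissents, and never
otherwise.

Each of the quantities $r=\rho_a,W_a$ therefore obeys the exact equation
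\begin{equation}
dr=\nu_a(r_*-r)\,dt+dM .
\label{sde}
\end{equation}
Here $r_*=u_j+\chi_j\Delta u\,\psi_a$ for $\rho_a$, and
$r_*=\Delta u\,\psi_a$ for $W_a$. The martingale $M$ has jumps of size
$1/(g_aN)$, and its predictable variation grows at a rate of at most
$\nu_a/(g_aN)$. Write $r=\bar r+Z$, where
$Z(t)=\int_0^te^{-\nu_a(t-t_1)}dM(t_1)$. Then both $\bar W_a$ and
$x_a\equiv\chi_j(\bar\rho_a-u_j)$ solve
\begin{equation}
\dot r=\nu_a(\Delta u\,\psi_a-r).
\label{rate}
\end{equation}
Note that $\bar\rho_a$ does not depend on $j$. With
$X_e=cg_ex_e/\Lambda$ and $X_i=cJg_ix_i/\Lambda$, Eqs.~(\ref{A}) and
(\ref{margin}) give
\begin{equation}
h=\bar h+\zeta,\qquad \bar h=X_i-X_e-A_j,\qquad
\zeta=-\chi_j\frac{c}{\Lambda}(g_eZ_e-Jg_iZ_i),
\label{split}
\end{equation}
where $Z_a=\rho_a-\bar\rho_a$.

The terms $Z$ are small. A martingale that starts at zero, with jumps at
most $b$ and predictable variation at most $v$, ever exceeds $z$ with
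probability at most $\exp[-z^2/(2v+2bz/3)]$ \cite{sw86}. For an integer
$k$, apply this to $\int_0^te^{-\nu_a(k+1-t_1)}dM(t_1)$, $t\le k+1$, for
which $b$ and $v$ are $O(1/N)$. On $[k,k+1]$ this martingale differs from
$Z$ by a factor of at most $e$. Hence
\begin{equation}
\Pr\Bigl[\,\sup_{k\le t\le k+1}|Z(t)|>\frac{\varepsilon\Lambda}{2c}\Bigr]
\le 2e^{-\kappa\varepsilon^2NL/c}.
\label{noise}
\end{equation}

\section{Response functions}
\label{response}

Equation (\ref{rate}) is not closed, because $\psi_a$ depends on the
whole configuration, which is correlated with the network. We close it
with two estimates. The first one holds for all configurations at once,
so these correlations do not matter. It is a discrepancy bound of the kind
used in the spectral theory of random graphs \cite{fo05}. Put
\begin{equation}
\delta(W)=W^{1/4}L^{-1/6}.
\end{equation}

\emph{Lemma 1. With probability at least $1-2e^{-N/\sqrt c}$, the network
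has the following property. If $\sqrt{L/c}\le W\le2$ and configurations
$s$ and $y$ differ at no more than $WN$ neurons, then
$|\xi_n(s)-\xi_n(y)|<\Lambda\delta(W)$ for all but $K\lambda W^{7/5}N$
neurons.}

\emph{Proof.} Take an integer $k\in[N/\sqrt c,N]$ and put
$z=3k\ln(2eN/k)$. Let $v,v'\in\{0,\pm1\}^N$ have at most $k$ nonzero
entries each, and let $v'$ have exactly $k'$. The sum in
Eq.~(\ref{disc}) below consists of independent centered terms, one for
each unordered pair $\{m,n\}$. They are bounded by $2J_+$, where
$J_+=\max(1,J)$, and their total variance is at most $2J_+^2pkk'$. By
Bernstein's inequality \cite{blm13},
\begin{equation}
\sum_{m,n}v_m(a_{mn}-p)\sigma_mv'_n\le J_+\bigl(2\sqrt{pkk'z}+2z/3\bigr)
\label{disc}
\end{equation}
fails with probability at most $e^{-z}$. There are at most
$(2eN/k)^{2k}=e^{2z/3}$ pairs $v,v'$, and $e^{-z/3}\le e^{-k}$. Summing
over $k$, we see that Eq.~(\ref{disc}) holds for all $k,v,v'$ with the
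stated probability.

Now take $k=\min(N,\lceil WN\rceil)$ and $v=s-y$. Choose any $k'\le k$
neurons with $|\xi_n(s)-\xi_n(y)|\ge\Lambda\delta$. Let $v'$ be the sign
of this difference on them and zero elsewhere. The left-hand side of
Eq.~(\ref{disc}) is at least $k'\Lambda\delta$, so
\begin{equation}
k'\le Kz\left[\frac{pk}{(\Lambda\delta)^2}+\frac1{\Lambda\delta}\right].
\end{equation}
We have $z\le KNW^{9/10}$, $pk\le2cW$,
$(\Lambda\delta)^2=Jc(1-p)W^{1/2}/\lambda$, and $c^{-1/2}\le WL^{-1/2}$.
Both terms in brackets are therefore at most $K\lambda W^{1/2}$, and
$k'\le K\lambda W^{7/5}N$. For large $c$ this is less than $k$. So there
are fewer than $k$ exceptional neurons, and the bound applies to all of
them together. $\square$

The second estimate concerns the free process. Let $\bar\Phi(x)$ be the
probability that a standard Gaussian variable exceeds $x$, and put
\begin{equation}
G(h)=\bar\Phi\bigl(\sqrt L\,[1+h/\sqrt{u_j}\,]\bigr),\qquad
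\eta=(1-\alpha)/16 .
\end{equation}
We will use an elementary property of $\bar\Phi$. For $|x|\le3\sqrt L$, a
shift of $x$ by at most $c^{-1/20}$ changes $\bar\Phi(x)$ by a factor
$1+o(1)$. For $|x|\ge2\sqrt L$, it is within $c^{-2}$ of 0 or 1. Call a
configuration $y$ \emph{regular} if, for both types and all real $h$, the
fraction of neurons of that type with
$\chi_j\xi_n(y)\ge\Lambda(\sqrt{u_j}+h)$ differs from $G(h)$ by at most
$\eta G(h)+c^{-3/5}$.

\emph{Lemma 2. With probability at least $1-\exp(-\kappa Nc^{-3/5})$, the
network is such that the irregular configurations have $\pi_j$-measure at
most $\exp(-\kappa Nc^{-3/5})$.}

\emph{Proof.} Fix $y$ with both activities within $c^{-1/5}$ of $u_j$,
and let the network be random. All $\xi_n(y)$ have the same law. Each is a
sum of independent bounded centered terms with total variance
$v=(\Lambda^2u_j/L)[1+O(c^{-1/5})]$, since $g_e+J^2g_i=J+O(\Lambda/c)$.
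By Cram\'er's theorem \cite{petrov75,cfs13}, such a sum exceeds
$x\sqrt v$ with probability $\bar\Phi(x)[1+O((1+x^3)/\sqrt v)]$ for
$0\le x\le v^{1/6}$. Apply this to both signs of the sum for
$x\le2\sqrt L$, and use monotonicity beyond this range. The probability
$q(h)$ that $\chi_j\xi_n(y)\ge\Lambda(\sqrt{u_j}+h)$ then satisfies
\begin{equation}
|q(h)-G(h)|\le o(1)\,G(h)+1/c .
\label{cramer}
\end{equation}

Let $\mathcal N$ be the number of neurons of type $a$ for which this event
occurs. Each independent pair $(a_{mn},a_{nm})$ affects at most two
inputs. We can thus use Finner's inequality \cite{finner92}: if each of a
set of independent variables enters at most two of the nonnegative
functions $f_n$, then
$\langle\prod_nf_n\rangle\le\prod_n\langle f_n^2\rangle^{1/2}$. With
$\theta=\eta/4$ it gives
\begin{equation}
\langle e^{\pm\theta\mathcal N}\rangle
\le[1+q(e^{\pm2\theta}-1)]^{g_aN/2}
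\le e^{g_aNq(\pm\theta+2\theta^2)} .
\end{equation}
By Markov's inequality, $\mathcal N/(g_aN)$ differs from $q$ by more than
$(\eta q+c^{-3/5})/2$ with probability at most
$2\exp(-\kappa Nc^{-3/5})$. An input takes at most $(N+1)^2$ values, so
only $O(N^2)$ levels $h$ need to be checked. Since
$Nc^{-3/5}\ge N^{2/5}$, this factor is absorbed by reducing $\kappa$.
Together with Eq.~(\ref{cramer}), this shows that $y$ is irregular with
probability at most $\exp(-\kappa Nc^{-3/5})$.

The configurations excluded at the start have $\pi_j$-measure at most
$4\exp(-\kappa Nc^{-2/5})$ by Hoeffding's inequality. Averaging over $y$
and applying Markov's inequality to the network completes the proof.
$\square$

We call a network \emph{good} if it has the properties of Lemma 1 and of
Lemma 2 for $j=0,1$. Fix a good network and a time $T\ge L$. Let
$\mathcal E$ be the event that, up to time $T+KL$, both free processes
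stay regular and all the terms $Z$ obey $|Z|\le\varepsilon\Lambda/(2c)$.
Every ring preserves $\pi_j$, and rings occur at a total rate of at most
$N$. Lemma 2 thus bounds the probability that regularity is lost by
$KNT\exp(-\kappa Nc^{-3/5})$. Since $Nc^{-3/5}$ is much larger than both
$\ln N$ and $NL/c$, Eq.~(\ref{noise}) gives
\begin{equation}
\Pr(\mathcal E)\ge1-KTe^{-\kappa\varepsilon^2NL/c}.
\label{event}
\end{equation}

On $\mathcal E$ we have $|\zeta|\le\varepsilon$. The configurations $s$
and $Y^j$ differ at no more than $WN$ neurons, where from now on
\begin{equation}
W=S+\sqrt{L/c},\qquad S=g_e\bar W_e+g_i\bar W_i\in[0,1].
\end{equation}
Lemma 1 with $y=Y^j(t)$ and regularity now yield the required closure,
\begin{equation}
(1-\eta)G(h+\delta)-R\le\psi_a\le(1+\eta)G(h-\delta)+R,
\label{closure}
\end{equation}
where $\delta=\delta(W)$ and $R=c^{-3/5}+K\lambda W^{7/5}$.

\section{Relaxation and switching}
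\label{relaxation}

In this section the event $\mathcal E$ holds, and the argument is
deterministic. A \emph{phase} of type $j$ starts at a moment when
\begin{equation}
x_i\ge\min(1/B,\Delta u/2),\qquad \bar h\ge1 .
\label{start}
\end{equation}
A $j$-admissible initial configuration satisfies these conditions for
large $c$. We count time from the start of the phase and write $A=A_j$.
Note that $\kappa c/\Lambda\le X_i(0)\le Kc/\Lambda$.

Let us first consider the slow relaxation. It lasts until the first time
$t'$ at which $h\le\lambda+\delta(W)$. Since
$G(\lambda)\le c^{-1/2}e^{-\lambda L}\le\lambda c^{-1/2}$,
Eq.~(\ref{closure}) gives
\begin{equation}
\psi_a\le K\lambda\,(c^{-1/2}+S^{7/5}),\qquad t<t'.
\end{equation}
By Eq.~(\ref{rate}), $\dot S\le-\alpha S+\max_a\psi_a
\le-0.9\alpha S+K\lambda c^{-1/2}$ for large $c$. Hence
$S\le e^{-0.9\alpha t}+K\lambda c^{-1/2}$, and
\begin{equation}
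\psi_a\le K\lambda\,(c^{-1/2}+e^{-5\alpha t/4}).
\label{psi}
\end{equation}
Put $E(t)=e^{-\alpha t}-e^{-t}$. For both $\nu=1$ and $\nu=\alpha$ we have
$\int_0^te^{-\nu(t-t_1)}e^{-5\alpha t_1/4}dt_1\le KE(t)$. Integration of
Eq.~(\ref{rate}) therefore gives, for $r=x_a,\bar W_a$ and $t\le t'$,
\begin{equation}
0\le r(t)-r(0)e^{-\nu_at}\le K\lambda\,[E(t)+c^{-1/2}].
\label{relax}
\end{equation}
Substituting this into Eq.~(\ref{split}), we obtain
\begin{equation}
\bar h(t)=\bar h(0)e^{-t}-A(1-e^{-t})+[1+O(\lambda)]X_i(0)E(t)+O(\lambda).
\label{hbar}
\end{equation}

If $A<0$, then $\bar h\ge1/B-K\lambda$. As $|\zeta|\le\varepsilon_0$ and
$\delta=o(1)$, the time $t'$ is never reached. The network relaxes to
state $j$ and stays there.

Now let $A>0$. For $t\le1$ we have $E(t)\ge\kappa t$. The third term of
Eq.~(\ref{hbar}) then dominates the second, and $\bar h\ge1/3$. For
$t\ge1$ we have $\bar h\ge\kappa(c/\Lambda)e^{-\alpha t}-A-K\lambda$. On
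the other hand, $\bar h\le K(c/\Lambda)e^{-\alpha t}-A+K\lambda$ for all
$t\le t'$. The upper bound shows that $t'\le KL$. The lower bounds and
$\bar h(t')\le1/4$ show that $e^{-\alpha t'}\le K\Lambda/c$. Because
$\alpha<1$, it follows that $(c/\Lambda)e^{-t'}\le\lambda$. Equation
(\ref{relax}) now gives
\begin{equation}
S(t')\le K\Lambda/c,\qquad X_e(t')=O(\lambda),\qquad
X_i(t')=X_i(0)e^{-\alpha t'}+O(\lambda).
\label{end}
\end{equation}
In particular, $\delta\le\lambda$ at time $t'$. The jumps of $h$ are at
most $pJ_+/\Lambda\le\lambda$, so $h(t')=O(\lambda)$. By
Eq.~(\ref{split}),
\begin{equation}
X_i(0)e^{-\alpha t'}=A-\zeta(t')+O(\lambda).
\label{tprime}
\end{equation}

Next we show that the network switches almost at once after $t'$. Let
$t''$ be the first later time at which
\begin{equation}
\bar h=-3,\quad\text{or}\quad S=c^{-9/20},\quad\text{or}\quad
t-t'=(1-\alpha)/4 .
\label{stop}
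\end{equation}
On $[t',t'']$ we have $\delta\le c^{-1/10}$ and $R\le2c^{-3/5}$. By
Eq.~(\ref{closure}), the source terms $cg_e\Delta u\,\psi_e/\Lambda$ and
$cJg_i\Delta u\,\psi_i/\Lambda$ in the equations for $X_e$ and $X_i$ both
lie between $(1-2\eta)\phi-\lambda$ and $(1+2\eta)\phi+\lambda$, where
\begin{equation}
\phi(t)=\frac{cg\,\Delta u}{\Lambda}\,G(h(t)).
\end{equation}
Thus the two populations receive nearly the same drive, but the
excitatory one responds faster. With $I(t)=\int_{t'}^t\phi\,dt_1$,
Eqs.~(\ref{rate}) and (\ref{end}) give
\begin{eqnarray}
X_e(t)&\ge&(1-2\eta)e^{-(t-t')}I(t)-K\lambda,\nonumber\\
X_i(t)&\le&X_i(t')e^{-\alpha(t-t')}+\alpha(1+2\eta)I(t)+K\lambda .
\end{eqnarray}
Our choice of $\eta$ and the last condition in Eq.~(\ref{stop}) ensure
that $(1-2\eta)e^{-(t-t')}-\alpha(1+2\eta)\ge(1-\alpha)/2$. Also,
$X_i(t')=A+O(\varepsilon)\ge1/(2B)$. Consequently
\begin{equation}
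\bar h(t)\le\bar h(t')-\kappa(t-t')-\frac{1-\alpha}{2}I(t)+K\lambda .
\label{runaway}
\end{equation}
Since $\bar h\ge-3$, this implies $I\le K$. By Eq.~(\ref{rate}), $S$,
$|x_e|$, and $|x_i|$ then remain $O(\Lambda/c)$. This excludes the second
alternative in Eq.~(\ref{stop}).

Let $\omega\le2\varepsilon$ be the supremum of $|\zeta(t)-\zeta(t')|$ on
$[t',t'']$. From Eq.~(\ref{runaway}) and $h(t')=O(\lambda)$ we get
$h(t)\le\omega+K\lambda-\kappa(t-t')$. So $h\le-\lambda$ as soon as
$t-t'\ge K(\lambda+\omega)$. For such $h$,
\begin{equation}
G(h)\ge\bar\Phi\bigl(\sqrt L(1-\lambda)\bigr)
\ge\kappa(cL)^{-1/2}e^{\lambda L/2},\qquad
\phi\ge\kappa L^{-1}\exp(L^{1/3}/2).
\end{equation}
If this lasted for a time $\lambda$, then $I$ would exceed any constant
for large $c$. Therefore
\begin{equation}
t''-t'\le K(\lambda+\omega).
\label{fast}
\end{equation}
For small $\varepsilon_0$ this excludes the third alternative in
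Eq.~(\ref{stop}). We conclude that $\bar h(t'')=-3$, and we end the phase
at $t''$.

The margins for $j=0$ and $j=1$ add up to $-\sqrt{u_0}-\sqrt{u_1}\ge-2$,
and the corresponding variables $x_a$ add up to $\Delta u$. At time $t''$
the opposite state thus has $\bar h\ge1$ and $x_i=\Delta u+O(\Lambda/c)$.
Conditions (\ref{start}) hold for it, and a phase of type $1-j$ begins.
The argument can now be repeated. In every phase but the first,
$X_i(0)=(cg\Delta u/\Lambda)[1+O(\Lambda/c)]$. By Eqs.~(\ref{tprime}) and
(\ref{fast}), such a phase with $A_j>0$ has duration
\begin{equation}
\tau_j-\frac1\alpha\ln\Bigl[1-\frac{\zeta(t')}{A_j}\Bigr]
+O(\lambda+\omega),\qquad
\tau_j\equiv\frac1\alpha\ln\frac{cg\,\Delta u}{\Lambda A_j}.
\label{duration}
\end{equation}

\section{Phase diagram and oscillations}
\label{oscillations}

Collecting Lemmas 1 and 2 and Eqs.~(\ref{event}), (\ref{relax}), and
(\ref{duration}), we arrive at the main result.

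\emph{Theorem 1. Under the assumptions (\ref{assume}), the network is good
with probability at least $1-\exp(-\kappa Nc^{-3/5})$. Take any good
network, any admissible initial configuration, any
$\varepsilon\in[\lambda,\varepsilon_0]$, and any $T\ge\ln c$. With
probability at least $1-KT\exp[-\kappa\varepsilon^2(N/c)\ln c]$, the
interval $[0,T]$ is covered by phases of alternating types, starting at
times $0=t_0<t_1<\dots$, with the following properties.}
\begin{itemize}
\item[(i)] \emph{The first phase has type $j$ if the initial configuration
is $j$-admissible. In a phase of type $j$ that starts at $t_k$,}
\begin{equation}
\bigl|\rho_a(t)-u_j-[\rho_a(t_k)-u_j]e^{-\nu_a(t-t_k)}\bigr|\le K\lambda .
\label{shape}
\end{equation}
\item[(ii)] \emph{If $A_j<0$, a phase of type $j$ does not end before time
$T$.}
\item[(iii)] \emph{If $A_j>0$, it ends with $|\rho_a-u_j|\le K\sqrt{L/c}$.
Its duration is within $K\varepsilon$ of $\tau_j$, except for the first
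phase, which lasts $\tau_j+O(1)$.}
\end{itemize}

There are four regimes. If $A_0<0<A_1$, the network settles in the low
state, and if $A_1<0<A_0$, in the high state. If both are negative, it is
bistable. Sustained oscillations occur precisely when both are positive,
that is, when
\begin{equation}
(g_e-Jg_i)cu_1-\Lambda\sqrt{u_1}<\Omega<
(g_e-Jg_i)cu_0+\Lambda\sqrt{u_0}.
\label{window}
\end{equation}
These boundaries depend neither on $\alpha<1$ nor on reciprocity.

The first inequality does not involve the noise. Suppose that it holds,
and that $w>0$ and $\beta\ge0$. The second inequality then reads $F>F_c$,
where
\begin{equation}
F_c=\frac{4w^2}{(1-Q)\bigl(1+\sqrt{1+4\beta w}\,\bigr)^2}.
\label{Fc}
\end{equation}
For $g_e=g_i$, $J=1$, and $Q=0$, this is
$F_c=\Omega^2/[c(1-p)\ln c]$. If inhibition dominates, $\beta<0$, then
$A_0$ need not be monotonic in $F$, and strong noise can stop the
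oscillations again. For example, at $Q=0$, $\beta=-1$, and $w=3/16$ they
exist for $1/16<F<9/16$.

According to Eq.~(\ref{shape}), the oscillations consist of exponential
arcs between $u_0$ and $u_1$. Their amplitude is $\Delta u$ throughout the
region (\ref{window}). Up to an error $O(\varepsilon)$, every period after
the first phase equals
\begin{equation}
\tau_0+\tau_1=\frac1\alpha
\ln\frac{Jc\,(\Delta u)^2}{(1+J)^2(1-p)A_0A_1\ln c}.
\label{period}
\end{equation}
For a fixed $\varepsilon$, the theorem guarantees this behavior for a time
exponential in $(N/c)\ln c$. In a dense network this time is a power of
$N$, while the period grows only as $\ln N$.

\section{Fluctuations of the period}
\label{fluctuations}

Equation (\ref{duration}) also determines the regularity of the rhythm.
In a dense network, $\zeta$ is of order $L^{-1/2}$, which is larger than
the error $\lambda$.

\emph{Theorem 2. Let $N\to\infty$ along good networks with admissible
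initial configurations of a given type. Let $p$, $\beta$, and $w$
converge, with limits such that $0<p<1$ and $A_0,A_1>0$. Denote by $j(k)$
the type of the phase that starts at $t_k$. For any fixed $n$, the
variables $\sqrt{\ln c}\,(t_{k+1}-t_k-\tau_{j(k)})$, $k=1,\dots,n$,
converge jointly in law to independent centered Gaussian variables. For a
phase of type $j$ the variance is}
\begin{equation}
\frac{p}{1-p}\,\frac{u_j(1-u_j)}{\alpha^2A_j^2}.
\label{jitter}
\end{equation}

\emph{Proof.} Take $\varepsilon=L^{-1/4}$ and $T=O(L)$ large enough to
contain $n+1$ phases. By Eq.~(\ref{event}), $\Pr(\mathcal E)\to1$. By
Eqs.~(\ref{tprime})--(\ref{duration}), the switching interval that ends at
$t_k$ lies within $O(\varepsilon)$ of a nonrandom time $t_k^*$. The gaps
between the times $t_k^*$ diverge. Put $D=\sqrt N(g_eZ_e-Jg_iZ_i)$, so
that
\begin{equation}
\sqrt L\,\zeta=-\chi_j\sqrt{\frac{p}{J(1-p)}}\;D .
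\label{zetaD}
\end{equation}
The bound on the variation of $M$ in Eq.~(\ref{sde}) gives
$\langle D^2\rangle\le K$. With Doob's inequality it also shows that the
largest change of $D$ over a nonrandom interval of length $b\le1$ has mean
square at most $Kb$. Hence $\sqrt L\,\omega\to0$ in probability, and we
may replace the random time $t'$ in Eq.~(\ref{duration}) by the
corresponding $t^*_k$. Also $\sqrt L\,\lambda\to0$. So the $k$th variable
of the theorem equals $\sqrt L\,\zeta(t_{k+1}^*)/(\alpha A_{j(k)})$ plus
a term that vanishes in probability.

It remains to find the joint law of the $D(t_{k+1}^*)$. A linear
combination $\sum_k\theta_kD(t_{k+1}^*)$ is the final value of a
martingale with jumps $O(N^{-1/2})$. The martingales in Eq.~(\ref{sde})
for $\rho_e$ and $\rho_i$ have no common jumps. Their predictable
variations grow at the rates
\begin{equation}
\frac{\nu_a}{g_aN}\bigl[2u_j(1-u_j)+O(|\rho_a-u_j|+\psi_a)\bigr].
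\end{equation}
Fix $b>1$ and take $j=j(k)$. By Eqs.~(\ref{psi}) and (\ref{shape}), the
error term tends to zero uniformly on $[t^*_{k+1}-b,\,t^*_{k+1}-1/b]$. All
other times contribute at most $K(1/b+e^{-2\alpha b})$ to the variation of
$D(t^*_{k+1})$. Cross terms between different $k$ vanish because the gaps
diverge. Letting $N\to\infty$ and then $b\to\infty$, and using
$g_e+J^2g_i\to J$, we find that the predictable variation of the linear
combination tends in probability to
$J\sum_k\theta_k^2u_{j(k)}(1-u_{j(k)})$. Martingales with uniformly
vanishing jumps and a constant limiting variation are asymptotically
Gaussian with that variance \cite{js03}. Equation (\ref{zetaD}) now gives
Eq.~(\ref{jitter}). $\square$

For $Q=0$ the variance vanishes in the high state, so at this order all
the irregularity arises during the quiet part of the cycle. The standard
deviation of the period relative to the period itself is of order
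$(\ln c)^{-3/2}$. Dense networks therefore become regular oscillators as
they grow, but very slowly.

\section{Discussion}
\label{discussion}

Let us first comment on the mechanism. If $0<A_j<\sqrt{u_j}$, the mean
input in state $j$ favors that state. A theory that replaced the response
function by a step would predict that the network stays there. In fact
the state is destroyed by the few neurons whose inputs lie in the far
tail of the distribution. When the switch is complete, only a fraction
$O(\sqrt{\ln c/c})$ of the neurons has departed from the free process.
This resembles the initiation of bursts by leader neurons in cultures
\cite{eckmann08}.

The same fact explains why short loops do not obstruct the solution.
Between switches the inputs are so far from the threshold that their
details are irrelevant. At a switch, the configuration is a small
perturbation of one that is independent of the network. The density of
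links enters only through the factor $1-p$ in $\Lambda$, which Poisson
statistics misses, and through the fluctuations (\ref{jitter}). This
supports the observation of Ref.~\cite{gadm10} that densely connected
groups of neurons can oscillate. It also sharpens the finding there that
higher connectivity widens the oscillatory region: inside the window
(\ref{window}), every $\alpha<1$ gives oscillations once $c$ is large
enough.

The results have limitations. The errors decrease only as powers of
$\ln c$, and we have not estimated $c_0$. We make no quantitative claim
for $c=20$ or $N=50$. The immediate vicinity of the boundaries $A_j=0$ is
not covered, nor is stochastic resonance. The statements about the four
regimes concern admissible initial configurations. We do not exclude other
long-lived states reached from the remaining ones, such as those with
$\rho_e\approx\rho_i$. Finally, sparse networks with a finite clustering
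coefficient contain small dense groups, for which the proof of Lemma 1
does not apply. Such groups might start a switch earlier.

\section{Conclusion}
\label{conclusion}

We have proved that highly connected networks of stochastic excitatory
and inhibitory neurons with slow inhibition show noise-induced global
oscillations, and we have found the critical noise, the shape, and the
period explicitly. The results hold for a fixed realization of the
network, from sparse to dense and from directed to undirected, over many
cycles. In dense networks the half-periods fluctuate independently, with
a Gaussian law of known variance. A natural next step is to find how
modules and broad degree distributions, which change the tail of the
distribution of inputs, shift the threshold.

\end{document}
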